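\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\age}[1]{\mathrm{Age}(#1)}
\newcommand{\fin}[1]{\mathrm{Fin}(#1)}
\newcommand{\emb}[1]{\mathrm{Emb}(#1)}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A Short Proof of Zucker's Metrizability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the automorphism group of a \fr structure. Zucker proved that the universal minimal flow $M(G)$ is metrizable iff all Ramsey degrees are finite iff $M(G)$ is the orbit closure of a \fr expansion. We give a short, self-contained proof, starting from the definition of $M(G)$. The main point is that the Ramsey degree of a finite substructure counts disjoint open subsets of $M(G)$ invariant under its stabilizer. The generic point property and the Ramsey property of the expansion follow as corollaries.
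\end{abstract}

\section{Introduction}

A \emph{flow} of a topological group $G$ is a nonempty compact Hausdorff space on which $G$ acts continuously. Among the \emph{minimal} flows, those with all orbits dense, there is one that maps equivariantly onto all the others. This is the \emph{universal minimal flow} $M(G)$.

Suppose that $G$ is a closed subgroup of $S_\infty$, so that $G=\aut{\bK}$ for a \fr structure $\bK$. Kechris, Pestov and Todor\v{c}evi\'c [KPT] discovered that $M(G)$ can often be computed as the orbit closure of an ordered expansion of $\bK$ with the Ramsey property. Nguyen Van Th\'e [NVT1] extended this to expansions by countably many relations. Zucker then showed that every metrizable $M(G)$ arises in this way. Below, $X^{\bK}_{\cS}$ is the space of expansions of $\bK$ by a set $\cS$ of relation symbols.

\begin{theorem}[{[Z1, Theorem 1.2]}]\label{main}
Let $\cK$ be a \fr class with limit $\bK$, and let $G=\aut{\bK}$. The following are equivalent:
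\begin{enumerate}
\item $M(G)$ is metrizable,
\item Every $\bA\in\cK$ has finite Ramsey degree,
\item For some countable set $\cS$ of new relation symbols, there is a \fr structure $\bK^*\in X^{\bK}_{\cS}$ with $M(G)\cong\overline{\bK^*\cdot G}$.
\end{enumerate}
\end{theorem}

The original proof represents the greatest ambit as an inverse limit of spaces of ultrafilters and finds $M(G)$ inside it. It then extracts a class of finite structures, proves that this class is Ramsey, and deduces amalgamation. Parts of the theorem have since been proved in other ways. Nguyen Van Th\'e [NVT2] gave a short combinatorial construction of a Ramsey expansion from (2), using several results of [NVT1]; the correspondence of [KPT] and [NVT1] then gives (3). Ma\v{s}ulovi\'c and Zucker [MZ] construct such expansions for categories. Krupi\'nski and Pillay [KP] proved $(1\Leftrightarrow2)$ with spaces of types, and Krupi\'nski, Lee and Moconja [KLM] recover it from a theorem on Ellis semigroups.

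There is also a route through general Polish groups. Ben Yaacov, Melleray and Tsankov [BMT] showed that a metrizable $M(G)$ has a comeager orbit, using a topometric structure on the greatest ambit and a criterion of Rosendal. Zucker [Z2] replaced the topometric structure by a flow of near ultrafilters. In both cases, the analogue of (3) then comes from a theorem of Melleray, Nguyen Van Th\'e and Tsankov [MNT].

The proof given here does not use the greatest ambit, ultrafilter combinatorics, Ellis semigroups or the KPT correspondence. It also reaches (3) without proving that any class is Ramsey or has amalgamation. We show that the Ramsey degree of $\bA$ is the largest number of disjoint nonempty open subsets of $M(G)$ invariant under the pointwise stabilizer of $\bA$. When this number is finite, it is attained by a clopen partition, whose cells therefore cannot be split further. The cells become the new relations. The fact that they cannot be split shows both that they separate the points of $M(G)$ and that a generic point is an ultrahomogeneous structure. Since the expansions are points of $M(G)$ from the start, no universality has to be proved. Apart from the existence of $M(G)$, we need only general topology, including the theorems of Tychonoff and Baire.

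Several ingredients are borrowed. Flows of colorings are used in [KPT], and M\"uller and Pongr\'acz [MP] relate Ramsey degrees to the size of $M(G)$ when it is finite. Lemma \ref{return} is the classical fact that return sets in minimal flows are syndetic. Barto\v{s}ov\'a [B] describes the clopen subsets of $M(G)$ through syndetic sets, and [Z1] describes Ramsey degrees through syndetic colorings; Theorem \ref{count} is close to both. Our cells correspond to the finite sets of ultrafilters that index the new relations in [Z1]. The obstruction to metrizability in Proposition \ref{infinite} is the one isolated in [Z2], although we derive non-metrizability from it differently. Lemma \ref{dense} is a form of the local transitivity condition in Rosendal's criterion (see [BMT]), and our use of Baire category follows that idea.

Section 2 fixes notation, and sections 3 and 4 prove Theorem \ref{main}. Section 5, which is not needed for that proof, recovers the further conclusions of [Z1] on generic orbits and Ramsey expansions.

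\section{Preliminaries}

\subsection{Flows}

Compact spaces are Hausdorff, and actions are on the right. A \emph{subflow} is a nonempty closed invariant subset of a flow, and a \emph{$G$-map} is a continuous equivariant map. Write $M=M(G)$; see [A] for its existence. Every flow has a minimal subflow, so
\begin{center}
$M$ is minimal and admits a $G$-map into every $G$-flow.
\end{center}
This is all that we use about $M$.

\subsection{\fr Structures}

Throughout, $\bK$ is a \emph{\fr structure}: it is countably infinite, each finite subset lies in a finite substructure, and each isomorphism between finite substructures extends to an automorphism. Let $\cK=\age{\bK}$ be the class of finite structures that embed in $\bK$, let $\fin{\bK}$ be the countable set of nonempty finite substructures of $\bK$, and let $G=\aut{\bK}$.

For $\bA\in\fin{\bK}$, let $G_\bA$ be the pointwise stabilizer of $\bA$. These subgroups form a neighborhood basis at the identity. Set
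$$H_\bA=\emb{\bA,\bK}=\{g|_\bA: g\in G\},$$
and let $i_\bA\in H_\bA$ be the inclusion. Note that $g|_\bA=h|_\bA$ iff $h\in gG_\bA$. For $\bB\in\fin{\bK}$, we regard $\emb{\bA,\bB}$ as a finite subset of $H_\bA$.

In $X^{\bK}_{\cS}$, a basic neighborhood of an expansion consists of all expansions that agree with it on a given finite set. This topology is metrizable. The \emph{logic action} is defined by letting a new relation hold of $\bar a$ in $\bK'\cdot g$ iff it holds of $g(\bar a)$ in $\bK'$. Thus $g$ is an isomorphism from $\bK'\cdot g$ onto $\bK'$.

\subsection{Ramsey Degrees}

Write $[r]=\{1,\dots,r\}$. The \emph{Ramsey degree} $t(\bA)$ of $\bA\in\cK$ is the least $k$ with the following property, or $\infty$ if there is none:
\begin{itemize}
\item For every $r$ and every $\bB\in\cK$ into which $\bA$ embeds, there is $\bC\in\cK$ such that every $\gamma:\emb{\bA,\bC}\to[r]$ takes at most $k$ values on $e\circ\emb{\bA,\bB}$ for some $e\in\emb{\bB,\bC}$.
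\end{itemize}
A class has the \emph{Ramsey property} if all of its Ramsey degrees equal $1$.

Coloring copies of $\bA$ instead of embeddings gives the structural degree $s(\bA)$, and $s(\bA)\le t(\bA)\le|\aut{\bA}|\,s(\bA)$. For the first inequality, give each embedding the color of its image. For the second, give each copy the set of colors of the embeddings onto it. So Theorem \ref{main} is the same for both kinds of degree.

\section{Ramsey Degrees and Invariant Open Sets}

Fix $\bA\in\fin{\bK}$. An \emph{$\bA$-set} is a nonempty open $G_\bA$-invariant subset of $M$. For an $\bA$-set $U$ and a point $x\in M$, define
$$R_\bA(x,U)=\{g|_\bA : g\in G,\ xg\in U\}\subseteq H_\bA.$$
Whether $xg\in U$ depends only on $g|_\bA$. In particular, for fixed $x$, disjoint $\bA$-sets give disjoint subsets of $H_\bA$. Our first lemma expresses the minimality of $M$.

\begin{lemma}\label{return}
Let $U$ be an $\bA$-set. If $\bB\in\fin{\bK}$ is large enough, then $R_\bA(x,U)$ meets $e\circ\emb{\bA,\bB}$ for all $x\in M$ and $e\in H_\bB$.
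\end{lemma}

\begin{proof}
By minimality and compactness, $M=Uh_1^{-1}\cup\dots\cup Uh_n^{-1}$ for some $h_1,\dots,h_n\in G$. Let $\bB$ contain every $h_i(\bA)$, and write $e=g|_\bB$. Then $xgh_i\in U$ for some $i$, so $e\circ h_i|_\bA\in R_\bA(x,U)$.
\end{proof}

The second lemma expresses universality. For a compact space $Z$, let $G$ act on the product $Z^{H_\bA}$ by $(\gamma g)(f)=\gamma(g\circ f)$. This is a flow, because $g\mapsto g\circ f$ is locally constant for each $f$.

\begin{lemma}\label{evaluate}
If $Y$ is a subflow of $Z^{H_\bA}$, there is a continuous $G_\bA$-invariant function $F:M\to Z$ whose range contains the range of some $\gamma\in Y$.
\end{lemma}

\begin{proof}
Take a $G$-map $\phi:M\to Y$ and put $F(x)=\phi(x)(i_\bA)$. Then $F(xg)=\phi(x)(g|_\bA)$. So $F$ is $G_\bA$-invariant and takes every value that $\phi(x)$ takes.
\end{proof}

\begin{theorem}\label{count}
For each integer $k\ge1$, the following are equivalent:
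\begin{enumerate}
\item[(a)] $t(\bA)\ge k$,
\item[(b)] $M$ has a partition into $k$ clopen $\bA$-sets,
\item[(c)] $M$ contains $k$ pairwise disjoint $\bA$-sets.
\end{enumerate}
\end{theorem}

\begin{proof}
(a $\Rightarrow$ b) Let $\bB$ and $r$ witness that $t(\bA)\le k-1$ fails. Let $Y$ be the set of $\gamma\in[r]^{H_\bA}$ that take at least $k$ values on $e\circ\emb{\bA,\bB}$ for every $e\in\emb{\bB,\bK}$. Each $e$ imposes a closed condition. Any finitely many of these conditions can be met, by the choice of $\bB$ and $r$ applied to a $\bC\in\fin{\bK}$ containing the images of the relevant $e$. So $Y$ is nonempty, closed and invariant. Lemma \ref{evaluate} gives a continuous $G_\bA$-invariant $F:M\to[r]$ with at least $k$ values. Its nonempty fibers are clopen $\bA$-sets, and we merge some of them if there are more than $k$.

(b $\Rightarrow$ c) is trivial.

(c $\Rightarrow$ a) Let $U_1,\dots,U_k$ be disjoint $\bA$-sets and fix $x\in M$. Choose $\gamma:H_\bA\to[k]$ with value $i$ on $R_\bA(x,U_i)$. By Lemma \ref{return}, there is $\bB$ such that $\gamma$ takes all $k$ values on $e\circ\emb{\bA,\bB}$ for every $e\in H_\bB$. The restrictions of $\gamma$ to the sets $\emb{\bA,\bC}$, for $\bC\in\fin{\bK}$, show that $t(\bA)\ge k$.
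\end{proof}

\section{Metrizability of $M(G)$}

\subsection{An Infinite Degree}

\begin{prop}\label{infinite}
If $t(\bA)=\infty$ for some $\bA\in\fin{\bK}$, then $M$ is not metrizable.
\end{prop}

\begin{proof}
By Theorem \ref{count}, $M$ contains infinitely many clopen $\bA$-sets. A clopen $\bA$-set that contains infinitely many others can be split into two clopen $\bA$-sets, one of which again contains infinitely many. Repeating this, and setting aside the other part each time, we get pairwise disjoint $\bA$-sets $U_n$ for $n\in\mathbb N$. Choose $\bB_n$ for $U_n$ by Lemma \ref{return}.

Let $Z=\prod_{S\subseteq\mathbb N}\{0,1\}$, and define $z_n\in Z$ by $z_n(S)=1$ iff $n\in S$. Set
$$Y=\{\gamma\in Z^{H_\bA}: z_n\in\gamma(e\circ\emb{\bA,\bB_n})\text{ for all $n$ and all }e\in H_{\bB_n}\}.$$
This set is invariant, and it is closed since each $\emb{\bA,\bB_n}$ is finite. It is nonempty: fix $x\in M$ and take any $\gamma$ with value $z_n$ on $R_\bA(x,U_n)$ for every $n$. By Lemma \ref{evaluate}, some continuous $F:M\to Z$ takes all the values $z_n$. Hence the clopen sets $\{y\in M:F(y)(S)=1\}$, for $S\subseteq\mathbb N$, are all different. But a compact metrizable space has only countably many clopen sets, each being a finite union of members of a countable base.
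\end{proof}

\subsection{Finite Degrees}

Assume now that all Ramsey degrees are finite. For each $\bA\in\fin{\bK}$, Theorem \ref{count} gives a partition $\cP_\bA$ of $M$ into $t(\bA)$ clopen $\bA$-sets. We call its members \emph{cells}, and write $[x]_\bA$ for the one containing $x$.

\begin{lemma}\label{dense}
If an $\bA$-set $U$ meets a cell $P\in\cP_\bA$, then $P\subseteq\overline U$.
\end{lemma}

\begin{proof}
Otherwise $P\cap U$, $P\setminus\overline U$ and the other members of $\cP_\bA$ are $t(\bA)+1$ disjoint $\bA$-sets. This contradicts Theorem \ref{count}.
\end{proof}

Enumerate each $\bA\in\fin{\bK}$, so that members of $H_\bA$ can be read as tuples. Let $\cS$ consist of one $|\bA|$-ary symbol for each pair $(\bA,P)$ with $P\in\cP_\bA$; this is a countable set. For $x\in M$, let $\bK_x\in X^{\bK}_{\cS}$ interpret the symbol for $(\bA,P)$ as $R_\bA(x,P)$. Since $f\in R_\bA(xg,P)$ iff $g\circ f\in R_\bA(x,P)$, we have $\bK_{xg}=\bK_x\cdot g$.

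\begin{prop}\label{embed}
For $\bB\in\fin{\bK}$ and $x,y\in M$, we have $\bK_x|_\bB=\bK_y|_\bB$ iff $[x]_\bB=[y]_\bB$. For every $x\in M$, the map $y\mapsto\bK_y$ is an isomorphism of flows from $M$ onto $\overline{\bK_x\cdot G}$.
\end{prop}

\begin{proof}
The structure $\bK_x|_\bB$ determines $[x]_\bB$, as the only $P\in\cP_\bB$ with $i_\bB\in R_\bB(x,P)$. Conversely, suppose that $[x]_\bB=[y]_\bB$. Let $P\in\cP_\bA$, and let $g\in G$ satisfy $g(\bA)\subseteq\bB$. Then $g^{-1}G_\bB\,g\subseteq G_\bA$, so $Pg^{-1}$ is a clopen $\bB$-set. By Lemma \ref{dense}, it contains both $x$ and $y$ or neither. In other words, $g|_\bA\in R_\bA(x,P)$ iff $g|_\bA\in R_\bA(y,P)$. This proves the first assertion, which implies that $y\mapsto\bK_y$ is continuous.

For injectivity, let $x\ne y$, and take a closed neighborhood $N$ of $x$ that omits $y$. By continuity of the action, $WG_\bA\subseteq N$ for some open $W\ni x$ and some $\bA$. Lemma \ref{dense} gives $[x]_\bA\subseteq\overline{WG_\bA}\subseteq N$. Thus $[x]_\bA\ne[y]_\bA$, and $\bK_x\ne\bK_y$.

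As $M$ is compact, our map is an isomorphism onto a closed subset of $X^{\bK}_{\cS}$. As $M$ is minimal, this subset is the orbit closure of each of its points.
\end{proof}

Since $g$ is an isomorphism from $\bK_{yg}$ onto $\bK_y$, the first assertion can be restated as follows:
\begin{equation}\label{emb}
g|_\bB\text{ embeds }\bK_x|_\bB\text{ into }\bK_y\quad\Longleftrightarrow\quad yg\in[x]_\bB.\tag{$*$}
\end{equation}

It remains to find $x$ with $\bK_x$ ultrahomogeneous. There are countably many open sets $QG_\bA$ with $\bA,\bB\in\fin{\bK}$ and $Q\in\cP_\bB$, and each has nowhere dense boundary. Let $\Omega$ be the set of points of $M$ lying on none of these boundaries. It is comeager, hence nonempty by Baire's theorem.

\begin{prop}\label{homog}
Let $x,y\in\Omega$. Every isomorphism $p$ from a finite substructure of $\bK_x$ to a finite substructure of $\bK_y$ extends to an isomorphism from $\bK_x$ onto $\bK_y$. In particular, $\bK_x$ is a \fr structure.
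\end{prop}

\begin{proof}
We may assume that $p=g|_\bA$ with $\bA\in\fin{\bK}$, $g\in G$ and $yg\in[x]_\bA$. (This holds by \eqref{emb} if $p$ is nonempty. If $p$ is empty, minimality provides such a $g$ for any $\bA$.) Given $b\in\bK$, choose $\bB\in\fin{\bK}$ containing $\bA$ and $g^{-1}(b)$, and let $Q=[yg]_\bB$.

The $\bA$-set $QG_\bA$ meets $[x]_\bA$ at $yg$, so $x\in\overline{QG_\bA}$ by Lemma \ref{dense}. Since $x\in\Omega$, we get $x\in QG_\bA$; say $xh\in Q$ with $h\in G_\bA$. By \eqref{emb}, the structure $\bK_{yg}|_\bB$ is embedded into $\bK_x$ by $h$ and into $\bK_y$ by $g$. So $gh^{-1}$ restricts to an isomorphism from $\bK_x|_{h(\bB)}$ onto $\bK_y|_{g(\bB)}$. It extends $p$ because $h$ fixes $\bA$ pointwise, and its range contains $b$.

Thus any point can be added to the range of $p$. Since $y\in\Omega$, the same argument applied to $p^{-1}$ adds any point to the domain. Alternate these two steps along an enumeration of $\bK$ and take the union.

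Taking $y=x$ shows that $\bK_x$ is ultrahomogeneous. It is locally finite because only relations were added.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{infinite} gives $(1\Rightarrow2)$. For $(2\Rightarrow3)$, take $\bK^*=\bK_x$ with $x\in\Omega$, and apply Propositions \ref{embed} and \ref{homog}. Finally, $(3\Rightarrow1)$ holds because $X^{\bK}_{\cS}$ is metrizable.
\end{proof}

\begin{rem}
We have used the topology of [Z1] on $X^{\bK}_{\cS}$. The product topology is coarser and also metrizable, so the proof applies to it without change.
\end{rem}

\section{Generic Points and Ramsey Expansions}

We now recover Corollary 8.15 and Theorem 8.14 of [Z1], keeping the notation of section 4.2.

\begin{cor}
If $M(G)$ is metrizable, then it has a comeager orbit.
\end{cor}

\begin{proof}
Let $x,y\in\Omega$. Proposition \ref{homog} gives an isomorphism $g$ from $\bK_x$ onto $\bK_y$. Then $g\in G$ and $\bK_{yg}=\bK_x$, so $yg=x$. Hence $\Omega$ lies in a single orbit.
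\end{proof}

Let $\cK^*$ be a \fr class, in a language with countably many new relation symbols, whose reducts form $\cK$. The pair $(\cK^*,\cK)$ is \emph{excellent} if $\cK^*$ has the Ramsey property and the following hold, with all expansions taken in $\cK^*$:
\begin{itemize}
\item (Precompactness) Each $\bA\in\cK$ has finitely many expansions.
\item (Reasonableness) Given $f\in\emb{\bA,\bB}$ and an expansion $\bA^*$ of $\bA$, some expansion $\bB^*$ of $\bB$ has $f\in\emb{\bA^*,\bB^*}$.
\item (Expansion property) Each $\bA^*\in\cK^*$ embeds into every expansion of some $\bB\in\cK$.
\end{itemize}

\begin{cor}
The conditions of Theorem \ref{main} hold iff there is an excellent pair $(\cK^*,\cK)$.
\end{cor}

\begin{proof}
$(\Rightarrow)$ Fix $x\in\Omega$ and let $\cK^*=\age{\bK_x}$. The expansions of $\bA\in\fin{\bK}$ are the structures $\bK_{xg}|_\bA$ for $g\in G$. The orbit of $x$ meets every cell, so these are all the structures $\bK_y|_\bA$ for $y\in M$, and there are exactly $t(\bA)$ of them. If $g(\bA)\subseteq\bB$, then $g|_\bA$ embeds $\bK_y|_\bA$ into $\bK_{yg^{-1}}|_\bB$, which gives reasonableness. By \eqref{emb}, we have $\emb{\bK_y|_\bA,\bK_z}=R_\bA(z,[y]_\bA)$, so the expansion property is Lemma \ref{return} with $e=i_\bB$.

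The Ramsey property comes from counting expansions, as in [NVT1] and [Z1]. Let $\bA\subseteq\bB$ be in $\fin{\bK}$, put $\bA^*=\bK_x|_\bA$ and $\bB^*=\bK_x|_\bB$, and let $\gamma\in[r]^{H_\bA}$. Take a $G$-map $(\phi_1,\phi_2)$ from $M$ into the orbit closure of $(x,\gamma)$ in $M\times[r]^{H_\bA}$. By minimality, $\phi_1$ is onto. The function
$$F(y)=\big([\phi_1(y)]_\bA,\ \phi_2(y)(i_\bA)\big)$$
is locally constant and $G_\bA$-invariant, so it takes at most $t(\bA)$ values by Theorem \ref{count}. Its first coordinate already takes $t(\bA)$ values, and therefore determines the second.

Choose $y$ with $\phi_1(y)=x$ and put $\delta=\phi_2(y)$. Then $F(yg)=([xg]_\bA,\delta(g|_\bA))$, so $\delta$ is constant on $\emb{\bA^*,\bK_x}$ by \eqref{emb}. Since $(x,\delta)$ is in the orbit closure of $(x,\gamma)$, there is $g\in G$ such that $xg\in[x]_\bB$ and $\gamma g$ agrees with $\delta$ on $\emb{\bA,\bB}$. Then $e=g|_\bB$ embeds $\bB^*$ into $\bK_x$, and $\gamma$ is constant on $e\circ\emb{\bA^*,\bB^*}$. Each such $e$ works for an open set of colorings $\gamma$, so finitely many suffice for all of $[r]^{H_\bA}$. Any finite substructure of $\bK_x$ containing their images witnesses the Ramsey property for $\bA^*$, $\bB^*$ and $r$.

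$(\Leftarrow)$ This is the usual iteration. Given $\bA$, $\bB$ and $r$, list the expansions of $\bA$ as $\bA_1,\dots,\bA_k$, and let $\bC_0$ be an expansion of $\bB$. Choose $\bC_i\in\cK^*$ successively so that every $r$-coloring of $\emb{\bA_i,\bC_i}$ is constant on $e_i\circ\emb{\bA_i,\bC_{i-1}}$ for some embedding $e_i:\bC_{i-1}\to\bC_i$. Given an $r$-coloring of the embeddings of $\bA$ into the reduct of $\bC_k$, choose $e_k,\dots,e_1$ in that order, pulling the coloring back each time. With $e=e_k\circ\dots\circ e_1$, the $k$ sets $e\circ\emb{\bA_i,\bC_0}$ are monochromatic and cover $e\circ\emb{\bA,\bB}$. Hence $t(\bA)\le k$.
\end{proof}

\section{Conclusion}

In the proof of Theorem \ref{main}, the universality of $M(G)$ enters only through Lemma \ref{evaluate}, and the definition of Ramsey degree only through Theorem \ref{count}. The construction of the expansion uses nothing about the cells beyond their being finite clopen partitions into invariant sets that satisfy Lemma \ref{dense}. The argument does depend on having a basis of open subgroups, so it does not replace [BMT], [MNT] or [Z2] for general Polish groups.

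\begin{thebibliography}{NVT2}

\bibitem[A]{A} J. Auslander, \emph{Minimal Flows and Their Extensions}, North-Holland, 1988.

\bibitem[B]{B} D. Barto\v{s}ov\'a, Universal minimal flows of groups of automorphisms of uncountable structures, arXiv:1111.4995.

\bibitem[BMT]{BMT} I. Ben Yaacov, J. Melleray and T. Tsankov, Metrizable universal minimal flows of Polish groups have a comeagre orbit, \emph{Geom. Funct. Anal.} 27 (2017), 67--77.

\bibitem[KLM]{KLM} K. Krupi\'nski, J. Lee and S. Moconja, Ramsey theory and topological dynamics of 0-dimensional flows, arXiv:2609.25132.

\bibitem[KP]{KP} K. Krupi\'nski and A. Pillay, On the topological dynamics of automorphism groups; a model-theoretic perspective, arXiv:1909.13285.

\bibitem[KPT]{KPT} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \fr limits, Ramsey theory, and topological dynamics of automorphism groups, \emph{Geom. Funct. Anal.} 15 (2005), 106--189.

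\bibitem[MNT]{MNT} J. Melleray, L. Nguyen Van Th\'e and T. Tsankov, Polish groups with metrizable universal minimal flows, \emph{Int. Math. Res. Not.} 2016, no.~5, 1285--1307.

\bibitem[MP]{MP} M. M\"uller and A. Pongr\'acz, Topological dynamics of unordered Ramsey structures, \emph{Fund. Math.} 230 (2015); arXiv:1401.7766.

\bibitem[MZ]{MZ} D. Ma\v{s}ulovi\'c and A. Zucker, From Ramsey degrees to Ramsey expansions via weak amalgamation, arXiv:2208.07351.

\bibitem[NVT1]{NVT1} L. Nguyen Van Th\'e, More on the Kechris--Pestov--Todorcevic correspondence: precompact expansions, \emph{Fund. Math.} 222 (2013), 19--47.

\bibitem[NVT2]{NVT2} L. Nguyen Van Th\'e, Finite Ramsey degrees and \fr expansions with the Ramsey property, arXiv:1705.10582.

\bibitem[Z1]{Z1} A. Zucker, Topological dynamics of closed subgroups of $S_\infty$, arXiv:1404.5057 (April 2014; our numbering refers to this version). Published as: Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem, \emph{Trans. Amer. Math. Soc.} 368 (2016), 6715--6740.

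\bibitem[Z2]{Z2} A. Zucker, A direct solution to the Generic Point Problem, arXiv:1705.00205.

\end{thebibliography}

\end{document}
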